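# A short proof of global well-posedness for the 2D Boussinesq equations with vertical dissipation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Titi proved that the two-dimensional Boussinesq system with only vertical viscosity and vertical diffusion is globally well-posed when the data and their horizontal derivatives lie in $L^2$. Their proof rests on the global regularity theorem of Cao and Wu and on its $\sqrt{r\log r}$ bound for the $L^r$ norms of the vertical velocity. We give a short, self-contained proof of the full theorem. The main point is to test the vertical momentum equation with an exponential instead of a power. The pressure term is then absorbed by the dissipation in one step.

## 1. Introduction

Let $\nu,\kappa>0$. On $\mathbb R^2$, with coordinates $(x,y)$, consider

$$
\begin{aligned}
U_t+U\cdot\nabla U+\nabla p&=\nu U_{yy}+\theta e_2,\qquad \operatorname{div}U=0,\\
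\theta_t+U\cdot\nabla\theta&=\kappa\theta_{yy}.
\end{aligned}
\tag{1}
$$

We write $U=(u,v)$, $Z=(u,v,\theta)$ and $\mu=\min\{\nu,\kappa\}$. The norm of $L^r(\mathbb R^2)$ is $\|\cdot\|_r$, and $\|\cdot\|=\|\cdot\|_2$. Unmarked integrals are over $\mathbb R^2$. Solutions are understood in the sense of distributions.

**Theorem 1** (Li–Titi [7, Theorem 1.1]). *Let $T>0$, and let $Z_0=(U_0,\theta_0)$ satisfy $Z_0,\partial_xZ_0\in L^2$ and $\operatorname{div}U_0=0$. Then (1) has a solution with $Z(0)=Z_0$ such that*

- (i) $Z\in C([0,T];L^2)\cap L^2(0,T;H^1)$ *and* $Z_t\in L^2(0,T;H^{-1})$;
- (ii) $Z_x\in L^\infty(0,T;L^2)$ *and* $Z_{xy}\in L^2(0,T;L^2)$;
- (iii) $Z\in L^\infty(\tau,T;H^1)$, $Z_y\in L^2(\tau,T;H^1)$ *and* $Z_t\in L^2(\tau,T;L^2)$ *for every* $\tau\in(0,T]$.

*It is the only solution with these data that satisfies* (i).

### Previous work

Adhikari, Cao and Wu [1, 2] showed that $\int_0^T\|v\|_\infty^2\,dt$ controls regularity, and that $\|v\|_r$ grows at most linearly in $r$. Cao and Wu [5] improved this to

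$$
\|v\|_r\le C\sqrt{r\log r}
\tag{2}
$$

and deduced global well-posedness for $H^2$ data. Li and Titi [7] then proved Theorem 1. To my knowledge, the simplest known proof is still this chain of arguments. It consists of:

1. an $L^4$ estimate for $U$, which gives $\nabla p\in L^2_tL^2$ [5, Proposition 3.1];
2. further estimates for $\|v\|_8$, $\|u_y\|_2$ and $\|p\|_4$ [5, Proposition 3.2];
3. an $r$-dependent frequency splitting of $p$, estimated with Besov and Triebel–Lizorkin spaces, which leads to (2) [5, Proposition 4.1];
4. a coupled $H^2$ and $W^{1,4}$ estimate from [2] and a Littlewood–Paley interpolation inequality, which give global $H^2$ solutions [5];
5. an anisotropic logarithmic Sobolev inequality and a Gronwall lemma, both with a $\log\cdot\log\log$ factor, followed by two approximation arguments [7].

### What is new

The contribution of this paper is a simpler proof. We keep item 1, in shortened form. Items 2–4 are not needed, and item 5 reduces to a few lines and a single passage to the limit.

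The new step is Step 4 below. It derives

$$
\|e^{\lambda v}-1\|\le e^{C\lambda^2}\qquad(|\lambda|\ge1)
$$

directly from $\nabla p\in L^2_tL^2$ and the boundedness of $\theta$. With an exponential test function, the pressure term and the dissipation are both expressed through $w=e^{\lambda v}-1$. They are then matched exactly by the inequality

$$
\Big|\int p_y\,w^2\Big|\le\|\nabla p\|\,\|w\|\,\|w_y\|.
\tag{3}
$$

This also removes the logarithm from (2); see the final remark.

Up to its constant, (3) is dual to a directional Riesz transform estimate of Demmel and Wiedemann [6, Lemma 3.1]. They used it to prove the energy equality for the anisotropic Navier–Stokes equations. We prove a bilinear version from scratch, and use it also for the $L^4$ estimate and for uniqueness.

The $L^4$ estimate and the plan of controlling $\|v\|_\infty$ logarithmically come from [2, 5], the latter in the spirit of Brezis and Gallouet [3]. Restarting at a positive time and allowing the dissipation inside the logarithm are ideas from [7]. No result of these papers is assumed.

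### Classical facts used

**(F1) Full dissipation.** *Add $\varepsilon U_{xx}$ and $\varepsilon\theta_{xx}$, with $\varepsilon>0$, to the right sides of (1). For data in $\bigcap_kH^k$ with divergence-free velocity, the resulting system has a solution in $\bigcap_kC^1([0,T];H^k)$.*

This is the usual two-dimensional Navier–Stokes theory (cf. [4, 8]). We recall the argument, whose constants depend on $\varepsilon$. Picard iteration gives a local solution in $H^k$, $k\ge2$. Testing with $Z$ and then with $-\Delta Z$, and using Ladyzhenskaya's inequality, bounds it in $L^2_tH^2\subset L^2_tL^\infty$. The estimate $\frac d{dt}\|Z\|_{H^k}^2\le C_{\varepsilon,k}(1+\|Z\|_\infty^2)\|Z\|_{H^k}^2$ then continues it for all time.

**(F2) Lions–Magenes and Aubin–Lions** [8, Chapter III]. *Let $\mathcal W=\{f\in L^2(0,T;H^1):f_t\in L^2(0,T;H^{-1})\}$. Then $\mathcal W$ embeds continuously in $C([0,T];L^2)$, and $\frac d{dt}\|f\|^2=2\langle f_t,f\rangle$ for $f\in\mathcal W$. Bounded subsets of $\mathcal W$ are relatively compact in $L^2(0,T;L^2_{\rm loc})$.*

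## 2. The inequalities

Put $[f]=\big(\|f\|\,\|f_y\|\big)^{1/2}$.

**Lemma 2.** *Let $f,g\in H^1$ and $\nabla q\in L^2$, and let $V\in H^1$ be a divergence-free vector field. Then*

- (a) $\|fg\|\le(\|f\|\,\|f_x\|)^{1/2}\,[g]$;
- (b) $\|f\|_\infty^4\le\|f\|\,\|f_x\|\,\|f_y\|\,\|f_{xy}\|$, *if also* $f_{xy}\in L^2$;
- (c) $\big|\int q_y\,fg\big|\le\|\nabla q\|\,[f]\,[g]$;
- (d) $\big|\int(V\cdot\nabla q)\,g\big|\le2\|\nabla q\|\,[V]\,[g]$.

*Parts* (a) *and* (b) *also hold for vector-valued functions.*

*Proof.* In (a)–(c) we may assume by density that $f,g,q\in C_c^\infty$. Write $|\cdot|_2$ for the norm of $L^2(\mathbb R)$. Everything follows from the one-dimensional inequality

$$
\sup|h|^2\le|h|_2\,|h'|_2.
\tag{4}
$$

Applying it in one variable and integrating in the other gives

$$
\int_{\mathbb R}\sup_x|f|^2\,dy\le\|f\|\,\|f_x\|,
\qquad
\int_{\mathbb R}\sup_y|g|^2\,dx\le\|g\|\,\|g_y\|.
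\tag{5}
$$

Multiplying these two bounds gives (a). For (b), note that $|f(x,y)|^4\le|f(x,\cdot)|_2^2\,|f_y(x,\cdot)|_2^2$ by (4), and apply the first bound in (5) to $f$ and to $f_y$.

For (c), let a hat denote the unitary Fourier transform in $y$, and fix $x$. Applying (4) to $\hat q(\cdot,\eta)$, we get

$$
\int_{\mathbb R}|\eta|\,|\hat q(x,\eta)|^2\,d\eta
\le\int_{\mathbb R}|\eta|\,|\hat q(\cdot,\eta)|_2\,|\hat q_x(\cdot,\eta)|_2\,d\eta
\le\|q_y\|\,\|q_x\|\le\tfrac12\|\nabla q\|^2 .
$$

With norms taken on the vertical line through $x$, we also have

$$
\int_{\mathbb R}|\eta|\,|\widehat{fg}(x,\eta)|^2\,d\eta
\le|fg|_2\,|f_yg|_2+|fg|_2\,|fg_y|_2
\le2\,|f|_2|f_y|_2|g|_2|g_y|_2 .
$$

Here we applied (4) to $g$ in the first product and to $f$ in the second. By Plancherel and Cauchy–Schwarz,

$$
\Big|\int_{\mathbb R}q_y\,fg\,dy\Big|\le\|\nabla q\|\,\big(|f|_2|f_y|_2|g|_2|g_y|_2\big)^{1/2}.
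$$

Integrating in $x$ and using Hölder's inequality gives (c).

For (d), write $V=(V^1,V^2)$. Bound $\int q_xV^1g$ by (a), using $V^1_x=-V^2_y$, and bound $\int q_yV^2g$ by (c). ∎

## 3. The a priori estimate

Fix $\varepsilon\in(0,1]$. Let $Z$ be the smooth solution from (F1) whose initial value is the mollification of $Z_0$ at scale $\varepsilon$. From now on, constants $C$ depend only on $\nu$, $\kappa$, $T$ and $\|Z_0\|+\|\partial_xZ_0\|$, and never on $\varepsilon$.

We test the equations only with $-Z_{xx}$, with $-Z_{yy}$, or with the gradient of a convex function of $Z$. The $\varepsilon$-terms therefore always have the good sign, and we drop them.

Testing with $Z$ gives $\frac d{dt}\|Z\|^2+2\mu\|Z_y\|^2\le\|Z\|^2$, so

$$
\sup_{[0,T]}\|Z\|^2+\int_0^T\|Z_y\|^2\,dt\le C.
\tag{6}
$$

Testing the temperature equation with $\theta^{2k-1}$ and letting $k\to\infty$ shows that $\|\theta(t)\|_\infty$ is nonincreasing. Set

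$$
A=e+\|Z\|^2+\|Z_x\|^2,\qquad B=\|Z_y\|^2+\|Z_{xy}\|^2 .
$$

By Lemma 2(b),

$$
\|Z\|_\infty^4\le AB.
\tag{7}
$$

**Proposition 3.** $\displaystyle\sup_{[0,T]}A+\int_0^TB\,dt\le C$.

The proof has five steps.

### Step 1. The horizontal derivative

Testing with $Z-Z_{xx}$ gives

$$
\tfrac12A'+\mu B\le A+J(u)+J(v)+J(\theta),
\qquad J(f)=-\int(U_x\cdot\nabla f)\,f_x .
$$

Using $u_x=-v_y$ and then integrating by parts in $y$, we find

$$
J(f)=\int(v_yf_x-v_xf_y)f_x=\int\big(-2vf_xf_{xy}+fv_{xy}f_x+fv_xf_{xy}\big).
$$

The last expression shows that $|J(f)|\le2(\|v\|_\infty+\|f\|_\infty)\sqrt{AB}$ for $f=u,v,\theta$. For $f=u$, the middle expression, Lemma 2(a) and $u_{xx}=-v_{xy}$ also give

$$
|J(u)|\le\|U_y\|\,\|u_xU_x\|\le\|U_y\|\,(\|u_x\|\,\|v_{xy}\|)^{1/2}[U_x]\le\|U_y\|\sqrt{AB}.
$$

By Young's inequality,

$$
A'+\mu B\le C\Big(1+\|v\|_\infty^2+\|\theta\|_\infty^2+\min\{\|u\|_\infty^2,\|U_y\|^2\}\Big)A.
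\tag{8}
$$

### Step 2. Short times

By (7) and (8), $A'+\mu B\le CA+CA^{3/2}B^{1/2}$, and hence $A'+\frac\mu2B\le CA^3$. Since $A(0)\le C$, there is a time $T_0\in(0,T]$, independent of $\varepsilon$, with

$$
\sup_{[0,T_0]}A+\int_0^{T_0}B\,dt\le C.
\tag{9}
$$

Choose $t_0\in(0,T_0)$, possibly depending on $\varepsilon$, such that $B(t_0)\le C/T_0$. By (7) and the monotonicity of $\|\theta\|_\infty$,

$$
\|Z(t_0)\|_\infty\le C,\qquad\sup_{[t_0,T]}\|\theta\|_\infty\le C.
\tag{10}
$$

In Steps 3–5 we work on $[t_0,T]$.

### Step 3. The pressure

We claim that

$$
\int_{t_0}^T\|\nabla p\|^2\,dt\le C.
\tag{11}
$$

Let $W=|U|^2$ and $G=\big\|\,|U|\,|U_y|\,\big\|$. Incompressibility gives the identity

$$
U\cdot\nabla U=2vU_y+\big(-(uv)_y,\ (uv)_x\big),
$$

in which the last field is divergence-free. So $\nabla p$ is the orthogonal projection of $\theta e_2-2vU_y$ onto the gradient fields in $L^2$, and

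$$
\|\nabla p\|\le\|\theta\|+2G\le C(1+G).
\tag{12}
$$

Test the momentum equation with $WU$. We have $[U]^2\le C\|U_y\|$ and $[W]^2\le2\|W\|G$. Thus Lemma 2(d), (10) and (12) give

$$
\begin{aligned}
\tfrac14\tfrac d{dt}\|W\|^2+\nu G^2
&\le\int\theta vW-\int(U\cdot\nabla p)\,W\\
&\le\|\theta\|_\infty\|v\|\,\|W\|+2\|\nabla p\|\,[U]\,[W]\\
&\le C\|W\|+C(1+G)^{3/2}\big(\|U_y\|\,\|W\|\big)^{1/2}\\
&\le\tfrac\nu2G^2+C(1+\|U_y\|^2)(1+\|W\|^2).
\end{aligned}
$$

Also $\|W(t_0)\|\le\|U(t_0)\|_\infty\|U(t_0)\|\le C$. Gronwall's inequality and (6) yield $\int_{t_0}^TG^2\,dt\le C$. With (12), this proves (11).

### Step 4. Exponential moments of $v$

Let $\lambda\in\mathbb R$ with $|\lambda|\ge1$, and put

$$
w=e^{\lambda v}-1,\qquad E=\int\big(e^{2\lambda v}-1-2\lambda v\big).
$$

Since $v\in H^1\cap L^\infty$, we have $w\in H^1$ and $E<\infty$. The integrand of $E$ equals $w^2+2(e^{\lambda v}-1-\lambda v)$, so $\|w\|^2\le E$.

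Test the equation for $v$ with $2\lambda(e^{2\lambda v}-1)=2\lambda(w^2+2w)$. The transport term vanishes, and the viscous term gives $4\nu\lambda^2\int e^{2\lambda v}v_y^2=4\nu\|w_y\|^2$. By Lemma 2(c) with $f=g=w$, together with (6) and (10),

$$
\begin{aligned}
E'+4\nu\|w_y\|^2
&\le2\lambda\int(\theta-p_y)(w^2+2w)\\
&\le2|\lambda|\Big(\|\theta\|_\infty\|w\|^2+\|\nabla p\|\,\|w\|\,\|w_y\|+2\big(\|\theta\|+\|\nabla p\|\big)\|w\|\Big)\\
&\le4\nu\|w_y\|^2+C\lambda^2\big(1+\|\nabla p\|^2\big)(1+E).
\end{aligned}
$$

By Taylor's formula and (10),

$$
1+E(t_0)\le1+2\lambda^2e^{2|\lambda|\,\|v(t_0)\|_\infty}\|v(t_0)\|^2\le e^{C\lambda^2}.
$$

Gronwall's inequality and (11) give $1+E\le e^{C\lambda^2}$, with $C$ independent of $\lambda$. Therefore

$$
\|e^{\lambda v(t)}-1\|\le e^{C\lambda^2}\qquad\text{for all }t\in[t_0,T]\text{ and }|\lambda|\ge1.
\tag{13}
$$

### Step 5. Closing the estimate

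Fix $t\in[t_0,T]$, and put $N=A+B\ge e$ and $M=\|v\|_\infty$. By (5), for all $x$ and $y$,

$$
|v_x(\cdot,y)|_2^2\le\|v_x\|\,\|v_{xy}\|\le N,\qquad
|v_y(x,\cdot)|_2^2\le\|v_y\|\,\|v_{xy}\|\le N .
$$

By Cauchy–Schwarz, $v$ varies by at most $1$ along any horizontal or vertical segment of length $1/N$. Take a point where $|v|=M$, and let $\lambda=\pm\sqrt{\log N}$ have the sign of $v$ there. On an axis-parallel square of side $1/N$ containing that point, $\lambda v\ge|\lambda|(M-2)$. Hence, by (13),

$$
N^{-1}\big(e^{|\lambda|(M-2)}-1\big)\le\|e^{\lambda v}-1\|\le N^{C}.
$$

Taking logarithms gives $|\lambda|(M-2)\le(C+2)\log N$, and so

$$
\|v\|_\infty^2\le C\log(A+B).
$$

Inserting this and (10) into (8), we obtain, for a constant $K$ of the same kind as $C$,

$$
A'+\mu B\le K\Big(\|U_y\|^2+\log A+\log(1+B/A)\Big)A .
$$

Since $K\log(1+s)\le\frac\mu2s+C$ for $s\ge0$, and $\log A\ge1$, it follows that

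$$
A'+\tfrac\mu2B\le C\big(1+\|U_y\|^2\big)A\log A .
\tag{14}
$$

By (6) and (9), Gronwall's inequality applied to $\log A$ bounds $A$ on $[t_0,T]$. Integrating (14) then bounds $\int_{t_0}^TB\,dt$. Together with (9), this proves Proposition 3. ∎

## 4. Proof of Theorem 1

### Smoothing in $y$

We continue with the regularized solution. Proposition 3 and (7) give $\int_0^T\|Z\|_\infty^4\,dt\le C$. Testing with $-Z_{yy}$ and using $\|Z_x\|\le C$, we get

$$
\tfrac d{dt}\|Z_y\|^2+\mu\|Z_{yy}\|^2
\le C\big(\|\theta\|^2+\|U\|_\infty^2\|\nabla Z\|^2\big)
\le C\big(1+\|Z\|_\infty^2\big)\big(1+\|Z_y\|^2\big).
$$

Thus $H=t(1+\|Z_y\|^2)$ satisfies $H(0)=0$ and

$$
H'+\mu t\|Z_{yy}\|^2\le1+\|Z_y\|^2+C(1+\|Z\|_\infty^2)H .
$$

By (6) and Gronwall's inequality,

$$
\sup_{[0,T]}t\|Z_y\|^2+\int_0^Tt\|Z_{yy}\|^2\,dt\le C.
\tag{15}
$$

### Existence

Now write $Z^\varepsilon$ for the regularized solution. Eliminate the pressure with the Leray projection, which is bounded on every $H^s$. The equations give

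$$
\|Z^\varepsilon_t\|_{H^{-1}}\le C\big(\|Z^\varepsilon\|_\infty\|Z^\varepsilon\|+\|Z^\varepsilon\|_{H^1}\big),
$$

so the family $Z^\varepsilon$ is bounded in $\mathcal W$. By (F2), along a sequence $\varepsilon\to0$ it converges to some $Z$, weakly in $\mathcal W$ and strongly in $L^2(0,T;L^2_{\rm loc})$.

The products $U^\varepsilon\otimes Z^\varepsilon$ are bounded in $L^2(0,T;L^2)$, and by the strong local convergence they converge weakly there to $U\otimes Z$. Also $\varepsilon Z^\varepsilon_{xx}\to0$ in $L^2(0,T;H^{-1})$. Hence $Z$ solves (1). By (F2), $Z$ satisfies (i), and $Z(0)=Z_0$ because evaluation at $t=0$ is a bounded linear map from $\mathcal W$ to $L^2$.

The bounds in Proposition 3 and (15) pass to the limit by weak lower semicontinuity. They give (ii) and the first two assertions of (iii). Lemma 2(b) gives $Z\in L^4(0,T;L^\infty)$, and the projected equations give

$$
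\|Z_t\|\le C\big(\|Z\|_\infty\|\nabla Z\|+\|Z_{yy}\|+\|\theta\|\big).
$$

The right side lies in $L^2(\tau,T)$, which completes (iii).

### Uniqueness

Let $Z$ and $\tilde Z$ be solutions satisfying (i), and set $Y=Z-\tilde Z$ and $V=U-\tilde U$. By Lemma 2(a), the products $U\otimes Z$ and $\tilde U\otimes\tilde Z$ lie in $L^2(0,T;L^2)$. So the equations hold in $L^2(0,T;H^{-1})$, and by (F2) we may test their difference with $Y$.

The difference of the transport terms is $\tilde U\cdot\nabla Y+V\cdot\nabla Z$. The term $\tilde U\cdot\nabla Y$ and the pressure contribute zero, because $\tilde U$ and $V$ are divergence-free. Applying Lemma 2(d) to each of the three components, we obtain

$$
\tfrac12\tfrac d{dt}\|Y\|^2+\mu\|Y_y\|^2
\le\|Y\|^2-\int(V\cdot\nabla Z)\cdot Y
\le\|Y\|^2+6\|\nabla Z\|\,\|Y\|\,\|Y_y\|.
$$

By Young's and Gronwall's inequalities,

$$
\|Y(t)\|^2\le\|Y(0)\|^2\exp\Big(2t+\frac{18}{\mu}\int_0^t\|\nabla Z\|^2\,ds\Big).
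$$

This proves uniqueness, and also continuous dependence on the data in $L^2$. ∎

**Remark (removing the logarithm from (2)).** Let $k\ge1$ be an integer. Use (13) with $\lambda=\pm\sqrt k$, together with $s^k/k!\le e^s-1$ for $s\ge0$. The positive and negative parts of $v$ then satisfy $k^{k/2}\|v_\pm\|_{2k}^k\le k!\,e^{Ck}$. Since $k!\le k^k$, interpolation gives

$$
\|v(t)\|_r\le C\sqrt r\qquad(2\le r<\infty).
$$

We may take $T_0\le\tau$ in Step 2 and pass to the weak limit. So the solution of Theorem 1 satisfies this bound on $[\tau,T]$, with $C$ depending also on $\tau$. If $Z_0$ is in addition bounded, as it is for the $H^2$ data of [5], we may take $t_0=0$. The bound then holds on $[0,T]$, with $C$ depending also on $\|Z_0\|_\infty$.

## References

[1] D. Adhikari, C. Cao and J. Wu, *The 2D Boussinesq equations with vertical viscosity and vertical diffusivity*, J. Differential Equations 249 (2010), 1078–1088.

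[2] D. Adhikari, C. Cao and J. Wu, *Global regularity results for the 2D Boussinesq equations with vertical dissipation*, J. Differential Equations 251 (2011), 1637–1655.

[3] H. Brezis and T. Gallouet, *Nonlinear Schrödinger evolution equations*, Nonlinear Anal. 4 (1980), 677–681.

[4] J. R. Cannon and E. DiBenedetto, *The initial value problem for the Boussinesq equations with data in $L^p$*, Lecture Notes in Math. 771, Springer, 1980, 129–144.

[5] C. Cao and J. Wu, *Global regularity for the two-dimensional anisotropic Boussinesq equations with vertical dissipation*, Arch. Ration. Mech. Anal. 208 (2013), 985–1004. Numbering follows arXiv:1108.2678.

[6] J. Demmel and E. Wiedemann, *Energy rigidity and weak-strong uniqueness for the 2D anisotropic Navier–Stokes equations*, arXiv:2608.19931 (2026).

[7] J. Li and E. S. Titi, *Global well-posedness of the 2D Boussinesq equations with vertical dissipation*, Arch. Ration. Mech. Anal. 220 (2016), 983–1001; arXiv:1502.06180.

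[8] R. Temam, *Navier–Stokes Equations: Theory and Numerical Analysis*, AMS Chelsea, 2001.
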